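# Natural Policy Gradient with Stale Critics: the Step-Size Threshold for Asynchronous Policy Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** With exact policy evaluation, natural policy gradient (NPG) improves the value of every state at every step and converges for every constant step size. In asynchronous reinforcement learning, however, the critic describes a policy that is up to $\tau$ updates old. We determine, up to absolute constants, the step sizes for which NPG survives this lag. Let $\gamma$ be the discount factor. If $\eta(\tau+1)\le(1-\gamma)/20$, then for arbitrary, even state-dependent, delays every state still improves at every step, and the last iterate converges at a rate that does not depend on the number of states. The largest such step gives the error $O\big((\tau+1)\log|\mathcal A|/((1-\gamma)^2k)\big)$ after $k$ updates.

Conversely, for $\gamma\ge 0.999$ and $\eta\tau\ge C(1-\gamma)$, NPG started from the uniform policy can oscillate forever. A delay of one step is enough. Both the step-size threshold and the rate therefore have the optimal order.

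## 1 Introduction

Large reinforcement learning systems separate the workers that evaluate a policy from the learner that updates it [4, 15]. The learner does not wait, so the evaluations it receives refer to earlier policies. Experiments show that training can collapse when this lag grows [22, 23]. This paper asks how much lag the basic policy optimization method tolerates.

Consider a Markov decision process (MDP) with finite state and action sets $\mathcal S$ and $\mathcal A$, transition kernel $P$, rewards $r(s,a)\in[0,1]$, and discount $\gamma\in(0,1)$. Put $H:=1/(1-\gamma)$. A policy $\pi$ has value functions $V^\pi$ and $Q^\pi$ with entries in $[0,H]$, and $V^*$ is the optimal value. For a sequence of policies we write $V_k:=V^{\pi_k}$ and $Q_k:=Q^{\pi_k}$.

Softmax NPG [6] is the iteration $\pi_{k+1}\propto\pi_k\exp(\eta Q_k)$. Agarwal, Kakade, Lee, and Mahajan [1] proved that, for every $\eta>0$, it satisfies $V_{k+1}\ge V_k$ and, from the uniform policy,
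$$\|V^*-V_k\|_\infty\le \frac{H\log|\mathcal A|}{\eta k}+\frac{H^2}{k}.$$
Their rate rests on monotonicity, which uses the fact that $Q_k$ belongs to the current policy. We replace $Q_k$ by a *stale critic*
$$\hat Q_k(s,\cdot)=\sum_{j=k-d_k}^{k}\omega_{k,j}(s)\,Q_j(s,\cdot),\qquad \omega_{k,j}(s)\ge0,\quad\sum_j\omega_{k,j}(s)=1, \tag{1}$$
where $0\le d_k\le k$ is the delay.

> **Algorithm 1: asynchronous NPG**
>
> **Input:** a policy $\pi_0$ with positive entries; step sizes $\eta_k>0$.
>
> For $k=0,1,\dots$, receive a critic of the form (1) and set
> $$\pi_{k+1}(a|s)\propto\pi_k(a|s)\exp\big(\eta_k\hat Q_k(s,a)\big). \tag{2}$$

The following statement summarizes Theorems 2–4, which give the general forms.

**Theorem 1 (Threshold and rate).** *Let $\pi_0$ be uniform, $\eta_k\equiv\eta$, and $d_k\le\tau$.*

*If $\eta(\tau+1)\le(1-\gamma)/20$, then $V_0\le V_1\le V_2\le\cdots$ and*
$$\|V^*-V_k\|_\infty\le\frac{\log|\mathcal A|+1/20}{(1-\gamma)\eta k}.$$

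*There is an absolute constant $C$ such that, whenever $\gamma\ge0.999$ and $\eta\tau\ge C(1-\gamma)$, some MDP and some admissible delays make $(V_k)$ fail to converge.*

### 1.1 On the model of staleness

The delays and weights in (1) are arbitrary. They may be chosen by an adversary who sees the whole history. Different states may read different past policies, so $\hat Q_k$ need not be the $Q$-function of any policy. We require only that all actions at one state use the same weights.

Evaluation is exact. This isolates the effect of delay, and it shows that the failure in Theorem 1 is not caused by noise or function approximation. A learner that waits for a fresh critic is covered by [1]; our subject is the iteration that does not wait.

### 1.2 Related work

**NPG and policy mirror descent.** Xiao [21] extended the analysis of [1] to other mirror maps and to inexact critics. There, the error of the critic enters the bound additively. Liu, Li, and Wei [13] obtained an $O(1/k)$ rate for every constant step when the critic is updated by one Bellman step of the current policy. Such a critic also lags, but it is not of the form (1), and Theorem 4 shows that their conclusion fails for (1).

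**Delayed policy optimization.** The closest guarantees we know are the regret bounds of Lancewicki et al. [10, 11] for exponential-weights policy updates. The better one [11] has the delay term $\tilde O(H^3\sqrt D)$, where $D$ is the total delay and $H$ is the episode length. For delays of size $\tau$, this gives an average error of order $\sqrt{\tau/k}$. Their setting, with adversarial costs and bandit feedback, is harder than ours, and the square root is unavoidable there. Shen et al. [19] and Lan et al. [9] analyze asynchronous actor–critic and policy gradient methods with sampled gradients.

To our knowledge, it was not known whether NPG with a stale exact critic remains monotone, whether it keeps its $1/k$ rate, or whether it needs a step-size restriction at all.

**Monotone improvement.** Trust-region bounds [7, 18], their off-policy versions [5], and their long-horizon refinements [12] compare a surrogate gain with an additive penalty. We need a relative bound instead, because the gain at a given state can be arbitrarily small.

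**Techniques.** Writing a stale read as the current iterate minus the interim changes, and controlling those changes by the current residual through an induction, is a device of asynchronous coordinate methods [14, 17]. Conditions on the sum of step sizes over a delay window appear in [20]. Lemma 2 is the law of total variance for MDPs (see [2]). Lemmas 3 and 5 are discounted Markov versions of estimates for BMO martingales [3, 8]. We prove Lemma 3 with the Bellman function used for the Carleson embedding theorem [16].

### 1.3 Contributions

- We prove monotone improvement at every state, and an $O(1/k)$ rate for the last iterate, under arbitrary bounded delays. The bound involves neither $|\mathcal S|$, an action gap, nor a distribution mismatch coefficient.
- We show that the error of a stale critic is a small fraction of the critic itself, in an energy seminorm attached to each starting state. The estimate loses no power of the horizon.
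- We construct an MDP on which NPG with delay one does not converge. This identifies the threshold $\eta\asymp(1-\gamma)/\tau$ as $\gamma\to1$.

### 1.4 Notation, definitions, and background

Products and inequalities of functions are pointwise, and $\|\cdot\|$ is the maximum norm. For $f\in\mathbb R^{\mathcal S}$ and $X\in\mathbb R^{\mathcal S\times\mathcal A}$, put
$$(Pf)(s,a):=\sum_{s'}P(s'|s,a)f(s'),\qquad\langle\pi,X\rangle(s):=\sum_a\pi(a|s)X(s,a),\qquad P^\pi f:=\langle\pi,Pf\rangle .$$
Thus $Q^\pi=r+\gamma PV^\pi$ and $V^\pi=\langle\pi,Q^\pi\rangle$. The matrix $G^\pi:=(I-\gamma P^\pi)^{-1}$ is nonnegative, and its rows sum to $H$.

**Definition 1.** Let $\sigma_\pi(X)(s)$ be the standard deviation of $X(s,\cdot)$ under $\pi(\cdot|s)$. Define the functions on $\mathcal S$
$$N_\pi(f):=(G^\pi f^2)^{1/2},\qquad E_\pi(X):=N_\pi(\sigma_\pi(X)).$$
We call $E_\pi(X)$ the *energy* of $X$.

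At each state, $N_\pi$ is a weighted Euclidean seminorm. Hence $N_\pi$ and $E_\pi$ satisfy the triangle inequality, and $G^\pi|fg|\le N_\pi(f)N_\pi(g)$. We write $\sigma_k,G_k,E_k$ when $\pi=\pi_k$. Finally, let
$$\alpha:=\tfrac1{20},\qquad t_k:=\sum_{l<k}\eta_l,\qquad\theta_k:=\sum_{l<k}\eta_l\hat Q_l,$$
so that $\pi_k\propto\pi_0e^{\theta_k}$.

## 2 Applications

The convergence theory needs only that the steps in each delay window sum to at most $(1-\gamma)/20$. We list three cases, with uniform $\pi_0$.

### 2.1 Pipelined evaluation

Suppose that $\hat Q_k$ is the $Q$-function of any one of the last $\tau+1$ policies. With $\eta=(1-\gamma)/(20(\tau+1))$, Theorem 3 gives
$$\|V^*-V_k\|\le\frac{(\tau+1)(20\log|\mathcal A|+1)}{(1-\gamma)^2k}. \tag{3}$$

### 2.2 Partitioned and averaged critics

Suppose that the rows of the critic are written by different workers at different times, or that the critic averages a buffer of recent evaluations. Both have the form (1). So (3) holds whenever no evaluation in use is more than $\tau$ updates old.

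### 2.3 Unbounded delays

Let $d_k\le\min\{k/2,\,D(k+1)^p\}$ with $0\le p<1$, and take $\eta_k=(1-\gamma)(k+1)^{-p}/(40(D+1))$. A window contains at most $(D+1)(k+1)^p$ steps, each at most $2\eta_k$. The values therefore increase monotonically, and the error is $O(k^{p-1})$.

## 3 Convergence

We collect estimates for a fixed policy in Subsection 3.1, prove monotonicity in Subsection 3.2, and derive the rate in Subsection 3.3.

**Assumption 1.** For every $k$, $\ \sum_{l=k-d_k}^k\eta_l\le\alpha(1-\gamma)$.

### 3.1 Energy estimates

**Lemma 1.** *Let $\pi\propto\mu e^X$ and $\pi'\propto\mu e^{X'}$, where $\mu$ is a policy. Suppose that, at each state, $X$ and $X'$ each vary by at most $\alpha$ over the actions. Then, for every $Y$,*
$$e^{-\alpha}\sigma_\mu^2(Y)\le\sigma_\pi^2(Y)\le e^\alpha\sigma^2_\mu(Y),$$
$$|\langle\pi'-\pi,Y\rangle|\le e^\alpha\sigma_\mu(X'-X)\,\sigma_\mu(Y),\qquad\langle\pi'-\pi,X'-X\rangle\ge e^{-\alpha}\sigma_\mu^2(X'-X).$$

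*Proof.* For $u\in[0,1]$, the policy $\pi^u\propto\mu e^{(1-u)X+uX'}$ satisfies $e^{-\alpha}\mu\le\pi^u\le e^\alpha\mu$. A variance is the least mean square distance to a constant, so the first claim holds for every $\pi^u$. The other two follow from $\langle\pi'-\pi,Y\rangle=\int_0^1\operatorname{Cov}_{\pi^u}(X'-X,Y)\,du$. ∎

**Lemma 2.** *For every policy $\pi$, $E_\pi(Q^\pi)\le H/2$. Moreover, if $f=g+\gamma P^\pi f$, then*
$$f^2+E_\pi(\gamma Pf)^2\le2G^\pi(fg). \tag{4}$$

*Proof.* By Jensen's inequality,
$$\sigma_\pi^2(\gamma Pf)\le\gamma P^\pi f^2-(f-g)^2\le\gamma P^\pi f^2-f^2+2fg.$$
Applying $G^\pi$ gives (4).

Next put $f=V^\pi-H/2$, so that $Q^\pi-H/2=(1-\gamma)H(r-\frac12)+\gamma Pf$. By convexity, the square of this quantity is at most $H/4+\gamma Pf^2$. Hence $\sigma^2_\pi(Q^\pi)\le H/4+\gamma P^\pi f^2-f^2$, and applying $G^\pi$ gives $E_\pi(Q^\pi)^2\le H^2/4$. ∎

The next lemma is the key estimate. The factor $u$ is measured from the worst starting state, but $v$ is measured only from the state at which the conclusion is read.

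**Lemma 3.** *Suppose that $f=g+\gamma P^\pi f$ and $|g|\le uv$, where $u,v\ge0$. Then*
$$\max\{|f|,\ E_\pi(\gamma Pf)\}\le\sqrt8\,\|N_\pi(u)\|\,N_\pi(v).$$

*Proof.* Let $\beta:=\|N_\pi(u)\|^2$. If $\beta=0$, then $f=0$. Otherwise put $\psi:=\beta+G^\pi u^2$ and $x:=f/\psi$. Then
$$\beta\le\psi\le2\beta,\qquad\gamma P^\pi\psi\le\psi-u^2.$$
For any states $s,s'$, we have $\psi(s')x(s')^2\ge2x(s)f(s')-x(s)^2\psi(s')$. Summing over $s'$ with the weights $\gamma P^\pi(s,s')$ gives
$$\gamma P^\pi(\psi x^2)\ge2x(f-g)-x^2(\psi-u^2)=\psi x^2-2xg+u^2x^2 .$$
Rearrange and apply $G^\pi$:
$$0\le\psi x^2\le2G^\pi(xg)-N_\pi(ux)^2\le2N_\pi(ux)N_\pi(v)-N_\pi(ux)^2.$$
Therefore $N_\pi(ux)\le2N_\pi(v)$, and
$$G^\pi|fg|\le2\beta N_\pi(ux)N_\pi(v)\le4\beta N_\pi(v)^2.$$
The claim follows from (4). ∎

### 3.2 Monotone improvement

Call two indices $i,j$ *close* if $H|t_i-t_j|\le\alpha$. By Assumption 1, any two indices in $[k-d_k,k+1]$ are close. If $i,j$ are close, then $\theta_i-\theta_j$ varies by at most $\alpha$, because every critic takes values in $[0,H]$. Lemma 1 therefore applies with $\mu=\pi_i$ to policies whose indices are close to $i$. We also use $\sqrt8\,e^\alpha\le3$.

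We first bound the interim changes of the critic.

**Lemma 4.** *Let $p\le n$ be close, and suppose that $\|E_n(\hat Q_l)\|\le H$ for $p\le l<n$. Then*
$$Z:=\sum_{l=p}^{n-1}E_n(Q_{l+1}-Q_l)\le\tfrac3{14}E_n(Q_n).$$

*Proof.* Let $\Delta_l:=V_{l+1}-V_l$ and $Y_l:=Q_{l+1}-Q_l=\gamma P\Delta_l$. Then
$$\Delta_l=\langle\pi_{l+1}-\pi_l,Q_l\rangle+\langle\pi_{l+1}-\pi_n,Y_l\rangle+\gamma P^{\pi_n}\Delta_l. \tag{5}$$
By Lemma 1, the first two terms on the right are bounded in absolute value by
$$e^\alpha\eta_l\,\sigma_n(\hat Q_l)\,\sigma_n(Q_l)\qquad\text{and}\qquad e^\alpha\sigma_n(\theta_n-\theta_{l+1})\,\sigma_n(Y_l).$$
The hypothesis gives $\|E_n(\theta_n-\theta_{l+1})\|\le H(t_n-t_{l+1})\le\alpha$. Since (5) is linear in $\Delta_l$ and its two source terms, we may apply Lemma 3 to each source and add the results:
$$E_n(Y_l)\le3\eta_lH\,E_n(Q_l)+3\alpha E_n(Y_l).$$
Now use $E_n(Q_l)\le E_n(Q_n)+Z$ and sum over $l$. We get $Z\le3\alpha E_n(Q_n)+6\alpha Z$, which is the claim. ∎

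To verify the hypothesis of Lemma 4, we must compare energies under different policies.

**Lemma 5.** *Let $i\le n$ be close, and suppose that $\|E_i(\theta_n-\theta_i)\|\le\alpha$. Then, for every $X$,*
$$\tfrac56\|E_i(X)\|\le\|E_n(X)\|\le\tfrac65\|E_i(X)\|. \tag{6}$$

*Proof.* For $h\ge0$, put $\phi:=G_ih$, $\phi':=G_nh$, and $f:=\phi'-\phi$. Then
$$f=\langle\pi_n-\pi_i,\gamma P\phi'\rangle+\gamma P^{\pi_i}f.$$
By Lemmas 1 and 3, both $|f|$ and $E_i(\gamma Pf)$ are at most $3\alpha E_i(\gamma P\phi')$. By (4), $E_i(\gamma P\phi)^2\le2G_i(\phi h)\le2\|\phi\|^2$. Consequently
$$E_i(\gamma P\phi')\le\frac{\sqrt2\,\|\phi\|}{1-3\alpha},\qquad|f|\le\frac{3\sqrt2\,\alpha}{1-3\alpha}\|\phi\|\le\tfrac14\|\phi\|.$$
Thus $\frac34\|G_ih\|\le\|G_nh\|\le\frac54\|G_ih\|$. Take $h=\sigma_i^2(X)$, which is within a factor $e^\alpha$ of $\sigma_n^2(X)$. Since $\frac43e^\alpha\le(\frac65)^2$, we obtain (6). ∎

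We also record a consequence of (1). If $p\le k-d_k$, $k\le n$, and $p\le j\le n$, then at every state $\sigma_n(\hat Q_k-Q_j)\le\sum_{l=p}^{n-1}\sigma_n(Q_{l+1}-Q_l)$. With $Z$ as in Lemma 4, this gives
$$E_n(\hat Q_k-Q_j)\le Z. \tag{7}$$

**Lemma 6.** *Under Assumption 1, $\|E_i(\hat Q_l)\|\le H$ whenever $i$ and $l$ are close.*

*Proof.* We prove the following two statements by strong induction on $n$.

- (a$_n$) Inequality (6) holds for every $i\le n$ that is close to $n$.
- (b$_n$) $\|E_n(\hat Q_n)\|\le\frac{17}{28}H$.

They imply the lemma, since $\frac65\cdot\frac{17}{28}<1$.

Assume both statements for all smaller indices, and let $i\le n$ be close to $n$. For $i\le l<n$, statements (a$_l$) and (b$_l$) give $\|E_i(\hat Q_l)\|\le H$. Hence $\|E_i(\theta_n-\theta_i)\|\le H(t_n-t_i)\le\alpha$, and Lemma 5 proves (a$_n$).

Now let $p=n-d_n$. For $p\le l<n$, statements (a$_n$) and (b$_l$) give $\|E_n(\hat Q_l)\|\le H$. By (7), Lemma 4, and Lemma 2,
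$$E_n(\hat Q_n)\le E_n(Q_n)+Z\le\tfrac{17}{14}\cdot\tfrac H2.$$
This proves (b$_n$). ∎

**Theorem 2 (Fundamental inequality).** *Under Assumption 1, for every $k$ and at every state,*
$$V_{k+1}-V_k\ge\frac{\eta_k}2\,E_{k+1}(\hat Q_k)^2\ge0 .$$

*Proof.* By Lemma 6, we can apply Lemma 4 with $p=k-d_k$ and $n=k+1$. Together with (7), it gives $Z\le\frac3{14}(E_n(\hat Q_k)+Z)$. Using (7) again,
$$E_n(\hat Q_k-Q_k)\le Z\le\tfrac3{11}E_n(\hat Q_k). \tag{8}$$
Equation (5) with $l=k$ reads $V_{k+1}-V_k=G_n\langle\pi_{k+1}-\pi_k,Q_k\rangle$. Write $Q_k=\hat Q_k-(\hat Q_k-Q_k)$ and apply Lemma 1:
$$V_{k+1}-V_k\ge\eta_k\Big(e^{-\alpha}E_n(\hat Q_k)^2-e^\alpha E_n(\hat Q_k)\,E_n(\hat Q_k-Q_k)\Big).$$
The result follows from (8), because $e^{-\alpha}-\frac3{11}e^\alpha>\frac12$. ∎

**Remark 1.** The stale update may point the wrong way at an individual state: $\langle\pi_{k+1}-\pi_k,Q_k\rangle(s)$ can be negative. Inequality (8) says that such losses are outweighed by gains at the states reached from $s$.

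### 3.3 Convergence rate

With monotonicity available, we can adapt the mirror descent argument of [1].

**Theorem 3 (Last-iterate convergence).** *Let $\pi^*$ be an optimal policy, and let $\kappa:=\max_s\mathrm{KL}(\pi^*(\cdot|s)\,\|\,\pi_0(\cdot|s))$. Under Assumption 1,*
$$\|V^*-V_k\|\le\frac{\kappa+1/20}{(1-\gamma)\,t_k}\qquad(k\ge1).$$
*For uniform $\pi_0$, $\kappa\le\log|\mathcal A|$.*

*Proof.* Let $K_l(s):=\mathrm{KL}(\pi^*(\cdot|s)\,\|\,\pi_l(\cdot|s))$. By (2),
$$\eta_l\langle\pi^*-\pi_{l+1},\hat Q_l\rangle=K_l-K_{l+1}-\mathrm{KL}(\pi_{l+1}\|\pi_l)\le K_l-K_{l+1}.$$
Theorem 2 gives $Q_{l-d_l}\le\hat Q_l\le Q_{l+1}$. Hence
$$\eta_l\big(\langle\pi^*,Q_{l-d_l}\rangle-V_{l+1}\big)\le K_l-K_{l+1}.$$
Since $\langle\pi^*,Q_j\rangle-V_j=(I-\gamma P^{\pi^*})(V^*-V_j)$, summing over $l<k$ yields
$$(I-\gamma P^{\pi^*})\sum_{l<k}\eta_l(V^*-V_{l-d_l})\le\kappa+\sum_{l<k}\eta_l(V_{l+1}-V_{l-d_l}).$$

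Expand the last sum into the nonnegative increments $V_{j+1}-V_j$. The coefficient of one increment is the sum of $\eta_l$ over those $l<k$ with $l-d_l\le j\le l$. All these $l$ lie in the delay window of the largest one, so the coefficient is at most $\alpha/H$. The increments add up to at most $H$, and the last sum is therefore at most $\alpha$.

Finally, apply $G^{\pi^*}$ and use $V_{l-d_l}\le V_k$. This gives $t_k(V^*-V_k)\le H(\kappa+\alpha)$. ∎

## 4 Lower bounds

### 4.1 Divergence with large steps

**Theorem 4 (Divergence).** *There is an absolute constant $C$ with the following property. Let $\gamma\in[0.999,1)$, $\tau\ge1$, and $\eta\ge C(1-\gamma)/\tau$. Then there are an MDP with 66 states and at most $C$ actions, and delays $d_k\le\tau$, such that Algorithm 1 with $\hat Q_k=Q_{k-d_k}$, $\eta_k\equiv\eta$, and uniform $\pi_0$ has nonconvergent values and*
$$\limsup_{k\to\infty}\|V^*-V_k\|\ge\frac1{\eta\tau}.$$
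*For $\tau=1$, the delays are $d_0=0$ and $d_k=1$ for all $k\ge1$.*

In the construction, the value of each state is a signal of period four. Each state chooses between two mixtures of the other signals. The delay makes these choices amplify the oscillation enough to overcome discounting.

Identify 4-periodic sequences with functions on $\mathbb Z_4$, and let $\mathcal Y$ be the space of those with mean zero. For $B\subseteq\mathbb Z_4$, put $y_B:=4\cdot\mathbf 1_B-|B|\in\mathcal Y$. Let $\mathcal T$ be the set of the 64 triples $s=(B,i,\text{type})$ with $i\notin B$ and type I or II. Define $\zeta^s\in\mathcal Y$ by
$$\zeta^{(B,i,\mathrm I)}:=y_{B\cup\{i\}}+\mathbf 1_{\{i+1\}}-\tfrac14,\qquad\zeta^{(B,i,\mathrm{II})}:=y_B-\mathbf 1_{\{i+2\}}+\tfrac14 .$$
Fix $\rho:=0.998$.

**Lemma 7.** *Every $y_B/\rho$ lies in the interior, relative to $\mathcal Y$, of $\operatorname{conv}\{\zeta^s:s\in\mathcal T\}$.*

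*Proof.* Take a nonzero $\nu\in\mathcal Y$, scaled so that its positive entries sum to 1. Then $\max_B\nu\cdot y_B=4$. Since $4/\rho<4+\frac1{63}$, it suffices to find $s$ with $\nu\cdot\zeta^s\ge4+\frac1{63}$.

Let $\Pi:=\{i:\nu_i>0\}$, and choose $j$ with $\nu_j\ge\frac13$. Put $u:=\max\{-\nu_{j-1},0\}$ and $v:=\max\{\nu_{j+1},0\}$.

- If $v\ge\frac1{63}$, take type I with $i=j$ and $B\cup\{i\}=\Pi$. Then $\nu\cdot\zeta^s=4+v$.
- If $v<\frac1{63}$ and $u\ge\frac5{63}$, take type II with $i=j+1$ and $B=\Pi\setminus\{i\}$. Since $i+2=j-1$ in $\mathbb Z_4$, we get $\nu\cdot\zeta^s=4-4v+u$.
- If $u<\frac5{63}$, take type I with $i=j-1$ and $B\cup\{i\}=\Pi\cup\{i\}$. Then $\nu\cdot\zeta^s=4-4u+\nu_j$.

In each case the value is at least $4+\frac1{63}$. ∎

We first work in a normalized setting. A *stopping model* has states $\mathcal T$, actions $\{0,1,\bot\}$, payoffs $c(s,a)$, and weights $w(s,a,s')\ge0$ with $\sum_{s'}w(s,a,s')\le\rho$. The values of a policy $\pi$ are the unique solution of
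$$q(s,a)=c(s,a)+\sum_{s'}w(s,a,s')v(s'),\qquad v=\langle\pi,q\rangle.$$
By contraction, $q$ and $v$ are Lipschitz in $\pi$, with a constant depending only on $\rho$ and $\|c\|$. Writing $q_k,v_k$ for the values of $\pi_k$, consider
$$\pi_{k+1}\propto\pi_k\exp\big(\lambda q_{\max\{k-1,0\}}\big). \tag{9}$$

**Lemma 8.** *There are a stopping model, a number $\lambda\ge1$, and a policy $\pi_0$ with positive rational entries such that (9) satisfies $\limsup_kv_k(s)-\liminf_kv_k(s)\ge1$ at some state $s$.*

*Proof.* We build a family of models with periodic solutions, and then select one whose periodic solution is approached from $\pi_0$. Throughout, $\lambda$ is sufficiently large.

*Step 1: periodic signals.* For $s=(B,i,\text{type})$, let
$$\delta_k(s):=y_{B\cup\{i\}}(k)-y_B(k),$$
which equals $3$ for $k\equiv i$ and $-1$ otherwise. Define a 4-periodic sequence $L_k(s)$ by
$$(L_{i+1},L_{i+2},L_{i+3},L_i)=\begin{cases}(0,3,2,1)-\frac12&\text{for type I},\\[2pt](0,3,2,1)-\frac52&\text{for type II}.\end{cases}$$
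Then
$$L_{k+1}-L_k=\delta_{k-1},\qquad\tfrac12\le|L_k|\le\tfrac52. \tag{10}$$

Let $o\in[-\frac18,\frac18]^{\mathcal T}$ be a parameter. Put
$$p_k:=\frac1{1+e^{-\lambda(L_k+o)}},\qquad z_k(s):=c(s)+y_B(k)+p_k(s)\delta_k(s),$$
where $c(s)\in[-1,1]$ is chosen to give $k\mapsto z_k(s)$ mean zero. For type I, $L_k$ is negative only at $k\equiv i+1$. For type II, it is positive only at $k\equiv i+2$. Hence $z_\cdot(s)\to\zeta^s$ as $\lambda\to\infty$, uniformly in $o$.

*Step 2: the model.* By Lemma 7, each $y_B$ is a combination of the $\zeta^s$ with strictly positive weights of total mass $\rho$. Also, the $\zeta^s$ affinely span $\mathcal Y$. For large $\lambda$, we can therefore add a small minimum-norm correction to obtain positive weights $w_B$, continuous in $o$, with
$$\sum_{s'}w_B(s')=\rho,\qquad\sum_{s'}w_B(s')z_k(s')=y_B(k)\quad\text{for all }k.$$
Let $M:=100/(1-\rho)$. At $s=(B,i,\text{type})$, define the actions as follows.

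| action | payoff | weights |
|---|---|---|
| $0$ | $c(s)$ | $w_B$ |
| $1$ | $c(s)$ | $w_{B\cup\{i\}}$ |
| $\bot$ | $z_0(s)-M$ | $0$ |

For any policy, write $D:=q(\cdot,1)-q(\cdot,0)$ and $F:=q(\cdot,\bot)-q(\cdot,0)$. Direct substitution gives two facts.

- Let $\bar\pi_k$ play $1$ with probability $p_k$ and $0$ otherwise. It has $v=z_k$, $D=\delta_k$, and $|F+M|\le6$.
- The policy that always plays $\bot$ has $v=z_0-M$, $D=\delta_0$, and $F=p_0\delta_0-100\in[-103,-97]$.

*Step 3: the initial policy.* Describe a positive policy $\pi_k$ by
$$x_k:=\frac1\lambda\log\frac{\pi_k(1|\cdot)}{\pi_k(0|\cdot)},\qquad m_k:=\frac1\lambda\log\frac{\pi_k(\bot|\cdot)}{\pi_k(0|\cdot)},$$
and write $D_k,F_k$ for its values of $D,F$. Iteration (9) becomes
$$x_{k+1}=x_k+D_{\max\{k-1,0\}},\qquad m_{k+1}=m_k+F_{\max\{k-1,0\}}. \tag{11}$$
Fix $x_0$ and $m_0$, independently of $o$, so that $\pi_0$ is rational and
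$$\|x_0-(L_1-\delta_0)\|\le\tfrac1{16},\qquad20\le m_0\le21.$$
Since $\|x_0\|<6$, the policy $\pi_0$ plays $\bot$ with probability at least $1-2e^{-14\lambda}$.

*Step 4: selecting the model.* Let $\mathcal K$ be the set of triples $(o,(e_k)_{k\ge1},(m_k)_{k\ge1})$ of functions on $\mathcal T$ with
$$\|o\|\le\tfrac18,\qquad\|e_k\|\le\tfrac14\,2^{-k},\qquad-2Mk\le m_k\le-50k .$$
This set is convex and compact in the product topology. Each of its points defines a model, and it defines policies $\pi_k$ for $k\ge1$ through $m_k$ and $x_k:=L_k+o+e_k$.

For $k\ge1$, the policy $\pi_k$ plays $\bot$ with probability at most $e^{-50\lambda k}$. Every point between $L_k+o$ and $x_k$ has absolute value at least $\frac14$. Hence the conditional probability of action $1$, given that $\bot$ is not played, differs from $p_k$ by at most $\lambda e^{-\lambda/4}\|e_k\|$.

Combine these estimates with Step 2, Step 3, and the Lipschitz property. For large $\lambda$, with $\varepsilon:=\frac1{48}$, we have uniformly on $\mathcal K$
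$$\|D_k-\delta_k\|\le\varepsilon2^{-k}\ \ (k\ge0),\qquad-104\le F_0\le-96,\qquad\|F_k+M\|\le7\ \ (k\ge1). \tag{12}$$

Define a map on $\mathcal K$ by
$$e_k':=-\sum_{j\ge k}(D_{j-1}-\delta_{j-1}),\qquad o':=x_0+D_0-L_1-e_1',\qquad m_k':=m_0+\sum_{j=0}^{k-1}F_{\max\{j-1,0\}}.$$
By (12), $\|e_k'\|\le4\varepsilon2^{-k}$, $\|o'\|\le\frac1{16}+3\varepsilon=\frac18$, and $-2Mk\le m'_k\le-50k$. So the map sends $\mathcal K$ into itself. It is continuous, because the series converge uniformly. By the Schauder–Tychonoff theorem, it has a fixed point.

At the fixed point, the formula for $o'$ gives $x_1=x_0+D_0$. The formula for $e'$, together with (10), gives $x_{k+1}=x_k+D_{k-1}$ for $k\ge1$. The formula for $m'$ gives the second recursion in (11). Thus $(\pi_k)$ solves (9).

Moreover, $\pi_k-\bar\pi_k\to0$, so $v_k-z_k\to0$. For $s=(\emptyset,0,\mathrm I)$, the range of $\zeta^s$ has length $4$. The range of $z_\cdot(s)$ therefore has length at least $1$ when $\lambda$ is large. ∎

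*Proof of Theorem 4.* Fix the model, $\lambda$, and $\pi_0$ from Lemma 8. They do not depend on $\gamma$, $\eta$, or $\tau$.

First let $\tau=1$, and put $b:=\lambda/\eta$. Add to $\mathcal T$ two absorbing states, with rewards $1$ and $0$. Give reward $\frac12$ to every action at a state of $\mathcal T$. From $(s,a)$, move to $s'\in\mathcal T$ with probability $w(s,a,s')/\gamma$. Split the remaining probability into $p_+$ and $p_-$, for the absorbing states with rewards $1$ and $0$, so that
$$\gamma(p_+-p_-)H/2=b\,c(s,a).$$
This is possible if $b\|c\|\le(\gamma-\rho)H/2$. Since $\gamma-\rho\ge10^{-3}$, it suffices that $\eta\ge C_1(1-\gamma)$, where $C_1:=2000\lambda\|c\|$.

The Bellman equations now give $Q^\pi=H/2+bq^\pi$ and $V^\pi=H/2+bv^\pi$ on $\mathcal T$. Hence Algorithm 1 with delay one is exactly (9).

To obtain a uniform start, let $n$ be a common denominator of the entries of $\pi_0$, and replace action $a$ at state $s\in\mathcal T$ by $n\pi_0(a|s)$ identical copies. Give each absorbing state $n$ identical actions. Copies keep equal probabilities under (2), and their total probabilities follow (9). At some state, $V_k$ therefore oscillates by at least $b\ge1/\eta$. Since $V^*\ge V_k$ for every $k$, we get $\limsup_k\|V^*-V_k\|\ge1/\eta$.

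For general $\tau$, let $\ell:=\lceil\tau/2\rceil$, and use the critic $Q_{\ell\max\{j-1,0\}}$ for all $k$ with $j\ell\le k<(j+1)\ell$. The delays are at most $2\ell-1\le\tau$. The subsequence $(\pi_{j\ell})_j$ follows the delay-one iteration with step $\ell\eta$, and $\eta\tau/2\le\ell\eta\le\eta\tau$. The theorem follows with $C:=\max\{2C_1,n\}$. ∎

### 4.2 Optimality of the rate

**Proposition 1.** *For any $|\mathcal A|\ge2$, any step sizes, and any $k\ge1$, there is a one-state MDP on which Algorithm 1 with uniform $\pi_0$ satisfies, for all delays,*
$$V^*-V_k\ge\frac H3\min\Big\{1,\frac{\log|\mathcal A|}{t_k}\Big\}.$$

*Proof.* Give one action the reward $\epsilon:=\min\{1,\log|\mathcal A|/t_k\}$, and give the others reward $0$. Every critic favors this action by exactly $\epsilon$. Its probability at time $k$ is therefore
$$\frac{e^{\epsilon t_k}}{e^{\epsilon t_k}+|\mathcal A|-1}\le\frac{|\mathcal A|}{2|\mathcal A|-1}\le\frac23 .$$
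Hence $V^*-V_k\ge H\epsilon/3$. ∎

**Remark 2.** Let $\gamma\ge0.999$ and $\tau\ge1$. Suppose that a constant step $\eta$, depending only on $\gamma$ and $\tau$, guarantees convergence for all MDPs and all delays at most $\tau$. By Theorem 4, $\eta<C(1-\gamma)/\tau$. By Proposition 1, its worst-case error after $k$ updates is at least
$$\frac13\min\Big\{\frac1{1-\gamma},\ \frac{\tau\log|\mathcal A|}{C(1-\gamma)^2k}\Big\}.$$
Thus no such step improves on (3) by more than an absolute factor, apart from the trivial bound $H$.

## 5 Conclusion

For NPG with exact but stale critics, the step size that can be used safely has order $(1-\gamma)/\tau$. Below a constant multiple of this value, every state improves at every update, and the last iterate converges at the best rate available to such steps. Above a larger multiple, the values can oscillate forever, already with delay one.

The two constants are far apart, and our counterexample requires $\gamma\ge0.999$. We have not treated smaller discounts in the lower bound, sampled critics, or reads that mix different policies across the actions of one state.

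## References

1. A. Agarwal, S. M. Kakade, J. D. Lee, G. Mahajan. On the theory of policy gradient methods: optimality, approximation, and distribution shift. *J. Mach. Learn. Res.* 22 (2021).
2. M. G. Azar, R. Munos, H. J. Kappen. Minimax PAC bounds on the sample complexity of reinforcement learning with a generative model. *Mach. Learn.* 91 (2013).
3. F. Delbaen, S. Tang. Harmonic analysis of stochastic equations and backward stochastic differential equations. *Probab. Theory Related Fields* 146 (2010).
4. L. Espeholt et al. IMPALA: scalable distributed deep-RL with importance weighted actor-learner architectures. ICML, 2018.
5. R. Iwaki, M. Asada. On- and off-policy monotonic policy improvement. arXiv:1710.03442.
6. S. Kakade. A natural policy gradient. NeurIPS, 2001.
7. S. Kakade, J. Langford. Approximately optimal approximate reinforcement learning. ICML, 2002.
8. N. Kazamaki. *Continuous Exponential Martingales and BMO.* Lecture Notes in Math. 1579, Springer, 1994.
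9. G. Lan, D.-J. Han, A. Hashemi, V. Aggarwal, C. G. Brinton. Asynchronous federated reinforcement learning with policy gradient updates: algorithm design and convergence analysis. ICLR, 2025.
10. T. Lancewicki, A. Rosenberg, Y. Mansour. Learning adversarial Markov decision processes with delayed feedback. AAAI, 2022.
11. T. Lancewicki, A. Rosenberg, D. Sotnikov. Delay-adapted policy optimization and improved regret for adversarial MDP with delayed bandit feedback. ICML, 2023.
12. Y. Li et al. Trust region masking for long-horizon LLM reinforcement learning. arXiv:2512.23075.
13. J. Liu, W. Li, K. Wei. On the convergence of policy mirror descent with temporal difference evaluation. arXiv:2509.18822.
14. J. Liu, S. J. Wright. Asynchronous stochastic coordinate descent: parallelism and convergence properties. *SIAM J. Optim.* 25 (2015).
15. V. Mnih et al. Asynchronous methods for deep reinforcement learning. ICML, 2016.
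16. F. Nazarov, S. Treil, A. Volberg. Bellman function in stochastic control and harmonic analysis. *Oper. Theory Adv. Appl.* 129 (2001).
17. Z. Peng, Y. Xu, M. Yan, W. Yin. ARock: an algorithmic framework for asynchronous parallel coordinate updates. *SIAM J. Sci. Comput.* 38 (2016).
18. J. Schulman, S. Levine, P. Moritz, M. I. Jordan, P. Abbeel. Trust region policy optimization. ICML, 2015.
19. H. Shen, K. Zhang, M. Hong, T. Chen. Towards understanding asynchronous advantage actor-critic: convergence and linear speedup. arXiv:2012.15511.
20. X. Wu, S. Magnússon, H. R. Feyzmahdavian, M. Johansson. Delay-adaptive step-sizes for asynchronous learning. ICML, 2022.
21. L. Xiao. On the convergence rates of policy gradient methods. *J. Mach. Learn. Res.* 23 (2022).
22. H. Xu et al. GAC: stabilizing asynchronous RL training for LLMs via gradient alignment control. arXiv:2603.01501.
23. J. Yang et al. Stale but stable: staleness-adaptive trust regions for stabilizing asynchronous reinforcement learning. arXiv:2607.18722.
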